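# Pinching theorems for Strominger space forms in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complete Hermitian manifolds of dimension $n\ge3$ with constant Strominger–Bismut holomorphic sectional curvature $c$ whose trace-free torsion satisfies $|T^0|^2\le\varepsilon_n(|c|+|T|^2)$. Besides the complex space forms and the Hopf geometry there is exactly one further model. It has $c<0$ and no compact quotients. We also show that if $c\neq0$, a complete metric with almost parallel Bismut torsion is Kähler.

## 1. Known results and new results

Manifolds are connected, and $n$ is the complex dimension. Let $\nabla^b$ be the Strominger–Bismut connection and $H^b$ its holomorphic sectional curvature. Decompose the Chern torsion as
$$T(X,W)=T^0(X,W)+\zeta(W)X-\zeta(X)W,$$
where $T^0$ is trace-free and $\zeta$ is a $(1,0)$-form. On a surface $T^0$ always vanishes. For $n\ge3$, it vanishes exactly when the metric is locally conformally Kähler (LCK).

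Chen and Zheng [1] conjectured that a compact Hermitian manifold with $H^b\equiv c\ne0$ is Kähler. To my knowledge, the strongest results are the following, all due to them.

* **Surfaces [1].** A compact surface with constant $H^b$ is Kähler or an isosceles Hopf surface. They also treat pointwise constant $H^b$.
* **LCK metrics [2].** The same dichotomy holds, up to finite covers, for compact LCK manifolds. The proof follows Huang–Wan [4] and uses Kamishima–Fried uniformization. See also [5].
* **Parallel torsion [3].** If $\nabla^bT=0$ and $H^b\equiv c\neq0$, then $T=0$. This result is local.

The analogous conjecture for the Chern connection is known for threefolds, by Qin–Tian and Chen–Zheng; see [6].

For $n\geq3$ the results on $H^b$ assume an equation on the torsion. We replace these equations by inequalities. Consider
$$\mathcal H_n=\Big(\mathbb C^n\setminus\{0\},\ g_{i\bar j}=\frac{\delta_{ij}}{|z|^2}\Big),\qquad 
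\mathcal S_n=\Big(\{\operatorname{Re}z\ne0\},\ g_{i\bar j}=\frac{\delta_{ij}}{2|\operatorname{Re}z|^2}\Big).$$
Both are homogeneous, hence complete, and both are simply connected for $n\ge3$. By (9) below, they have $H^b=0$ and $H^b=-1$ respectively. The second is a boundary case, excluded in [1], of the family of admissible metrics considered there.

**Theorem A.** For each $n\ge3$ there is $\varepsilon_n>0$ with the following property. Let $(M^n,g)$ be a complete Hermitian manifold with $H^b\equiv c\in\mathbb R$, and suppose that at every point
$$|T^0|^2\le\varepsilon_n\,(|c|+|T|^2).\tag{P}$$
Then, up to scale, its universal cover is one of
$$\mathbb{CP}^n,\quad\mathbb C^n,\quad\mathbb{CH}^n,\quad\mathcal H_n,\quad\mathcal S_n.$$
If $M$ is compact, then either $g$ is Kähler, or $c=0$ and $M$ is finitely covered by an isosceles Hopf manifold with a multiple of its standard metric.

Condition (P) is automatic on surfaces and on LCK manifolds. So Theorem A extends the constant-curvature classification of [1] to higher dimensions, and for $n\geq3$ it strictly contains the Bismut theorem of [2]. No upper bound on torsion, curvature or diameter is assumed, nor a lower bound on the injectivity radius.

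Some pinching is necessary, and $\varepsilon_n$ must depend on $n$. Indeed, $\mathcal H_{n-1}\times\mathbb C$ has $H^b=0$ and $|T^0|^2=|T|^2/(n-1)$.

**Theorem B.** Let $n\geq3$. A non-Kähler LCK manifold with constant $H^b$, not assumed complete, is locally holomorphically isometric to a constant rescaling of $\mathcal H_n$ or $\mathcal S_n$.

**Theorem C.** For each $n\ge3$ there is $\varepsilon_n'>0$ such that every complete Hermitian manifold with $H^b\equiv c\ne0$ and $|\nabla^bT|\le\varepsilon_n'|c|$ is Kähler.

These theorems do not settle the unrestricted conjecture, and they concern constant rather than pointwise constant $H^b$. The constants are not explicit.

The proof of Theorem A first uses Theorem B to show that a sufficiently pinched metric is everywhere close to one model. We then prove that each model is rigid. For $\mathbb{CP}^n$ this uses a second-order obstruction.

From now on $n\ge3$, and a *solution* means a Hermitian manifold with $H^b$ equal to a constant $c$.

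## 2. Differential identities

Let $\nabla$ and $R$ be the Chern connection and curvature. Put $T_{XW\bar Y}=\langle T(X,W),Y\rangle$, with the Hermitian product linear in its first slot. Indices refer to unitary frames. Tensors are always differentiated before being evaluated on vectors. The symbol $*$ denotes universal contractions, possibly involving complex conjugates.

We use the standard identities
$$\begin{gathered}
R_{i\bar jk\bar l}-R_{k\bar ji\bar l}=-\nabla_{\bar j}T_{ik\bar l},\qquad 
\nabla_pT_{ik}+\nabla_iT_{kp}+\nabla_kT_{pi}=T*T,\\
\nabla_pR_{i\bar jk\bar l}-\nabla_iR_{p\bar jk\bar l}=-\sum_rT_{pi}^rR_{r\bar jk\bar l},\qquad 
\nabla_i\nabla_k-\nabla_k\nabla_i=-\sum_rT_{ik}^r\nabla_r .
\end{gathered}\tag{1}$$
By [1, Lemma 2], where the torsion is half of ours, $H^b\equiv c$ means
$$R_{X\bar XX\bar X}=c|X|^4+\sum_r|T_{Xr\bar X}|^2.\tag{2}$$

For a $(1,0)$-vector $Y$, put $y=\langle\cdot,Y\rangle$ and
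$$\Sigma(X,W)=R_{X\bar YW\bar Y}=Q(X,W)+a(X,W),$$
with $Q$ symmetric and $a$ skew. By (1) and polarization of (2),
$$Q(X,X)=c\,y(X)^2+\sum_rT_{Xr\bar Y}\overline{T_{Yr\bar X}},\qquad a(X,W)=-\tfrac12\nabla_{\bar Y}T_{XW\bar Y},\tag{3}$$
$$\nabla_V\Sigma(X,W)-\nabla_X\Sigma(V,W)=-\Sigma(T(V,X),W).\tag{4}$$
Write $U=T(X,W)$. A special case of (4) is
$$\nabla_Xa(X,W)=\nabla_XQ(X,W)-\nabla_WQ(X,X)+\Sigma(U,X).\tag{5}$$

Apply $\nabla_W$ to (5), and add the same identity with $X$ and $W$ interchanged. By the commutation rule in (1), the left sides add up to $\nabla_Ua(X,W)$. On the right, rewrite $\nabla_W\Sigma(U,X)-\nabla_X\Sigma(U,W)$ using (4). The result is
$$KQ+3\nabla_Ua(X,W)+\Sigma(P_X,W)-\Sigma(P_W,X)=0,\tag{6}$$
where $P_V=\nabla_VT(X,W)-T(V,U)$ and
$$KQ=\nabla_X\nabla_XQ(W,W)+\nabla_W\nabla_WQ(X,X)-(\nabla_X\nabla_W+\nabla_W\nabla_X)Q(X,W).$$

Give $c$ weight $2$ and $\nabla^kT$ weight $k+1$. Let $\mathcal E_w$ denote the universal sums of contracted monomials of weight $w$ that have at least two factors, at least one of which is some $\nabla^kT$ with $k\geq0$.

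**Lemma 1.** On a solution, with $\Delta=\sum_p\nabla_p\nabla_{\bar p}$,
$$\Delta^2T\in\mathcal E_5.\tag{7}$$
In particular, the right side contains at most three derivatives of $T$.

*Proof.* By (2), the first identity in (1), and its conjugate, $R$ is a universal linear expression in $c$, $\nabla T$ and $T*T$. So commuting derivatives of $T$ only produces terms in the classes $\mathcal E_w$.

A tensor that is symmetric in two slots, and skew in one of these and a third, vanishes. By (3) and (4), $\nabla_Va(X,W)$ is symmetric in $V,X$ modulo $\mathcal E_3$. It therefore lies in $\mathcal E_3$.

Consequently, modulo $\mathcal E_4$, the tensor $\nabla_p\nabla_{\bar q}\nabla_{\bar j}T_{ik\bar l}$ is skew in $j,l$ and symmetric in $q,j$. It therefore lies in $\mathcal E_4$. Differentiate once more and contract. ∎

**Lemma 2.** On a solution, for all $X,W\perp Y$,
$$(\nabla_X-\zeta(X))\nabla_{\bar Y}T^0_{XW\bar Y}+2R(T^0(X,W),\bar Y,X,\bar Y)=T^0*\nabla T^0+\zeta*T^0*T^0.\tag{8}$$
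As a system for $T^0$, this has injective principal symbol.

*Proof.* Insert the decomposition of $T$ into (3). Since $T^0(X,X)=T^0(Y,Y)=0$, every term of $Q(X,X)$ containing $\zeta$ has a factor $y(X)$. Thus $Q=y\odot\lambda+T^0*T^0$ for some tensor $\lambda$. The first summand and its covariant derivatives vanish on $Y^\perp\times Y^\perp$.

The trace part of $T$ likewise contributes nothing to $a(X,W)$ or its derivatives. Substituting $U=T^0(X,W)+\zeta(W)X-\zeta(X)W$ in (5) now gives (8).

At a real covector $\xi\ne0$, the symbol sends a trace-free tensor $S$ to the family of numbers $\xi(X)\overline{\xi(Y)}S_{XW\bar Y}$. If these vanish, then by density $S_{XW\bar Y}=0$ for all orthonormal triples. Such tensors form a proper invariant subspace of the irreducible $U(n)$-module of trace-free torsion tensors. Hence $S=0$. ∎

## 3. Proof of Theorem B

Work near a point where $\zeta\ne0$. Write $g=h/F$ with $h$ Kähler, so that $\zeta=\partial\log F$. In this section, frames, curvature and covariant derivatives (written as subscripts) refer to $h$. Put
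$$G=|\partial F|^2_h,\qquad m=G/F=|\zeta|_g^2.$$
For an $h$-unit vector $X$, the conformal change formula of [1] reads
$$H_g^b(X)=F\,H_h(X)+F_{X\bar X}-m.\tag{9}$$
Define $\sigma$ by
$$F_{i\bar j}=(c+m)\delta_{ij}-F\sigma_{i\bar j}.\tag{10}$$
Then, as observed in [2], $h$ is Bochner-flat:
$$4R_{i\bar jk\bar l}=\sigma_{i\bar j}\delta_{kl}+\sigma_{k\bar l}\delta_{ij}+\sigma_{i\bar l}\delta_{kj}+\sigma_{k\bar j}\delta_{il}.$$
Put $t=\operatorname{tr}\sigma/(n+2)$. The Bianchi identities $\sum_lR_{i\bar jk\bar l,l}=\mathrm{Ric}_{i\bar j,k}=\mathrm{Ric}_{k\bar j,i}$ give the standard equation (cf. [7])
$$\sigma_{i\bar j,k}=2t_i\delta_{kj}+t_k\delta_{ij}.\tag{11}$$

**Reduction to ordinary differential equations.** Choose a frame with $F_1=\sqrt G$ and $F_\alpha=0$ for $\alpha\ge2$. Since $F_{i\bar jk}$ is symmetric in $i,k$, equations (10) and (11) show that
$$(m_k+Ft_k)\delta_{ij}-F_k\sigma_{i\bar j}$$
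is also symmetric in $i,k$. First take $i=j=\alpha$ and $k\notin\{1,\alpha\}$, which is possible as $n\ge3$. Then take $i=\alpha$, $k=1$. We obtain real functions $s,u$ with
$$\sigma_{i\bar j}=s\delta_{ij}+uF_iF_{\bar j}/G,\qquad dm+F\,dt=s\,dF.$$
The eigenvalues of $F_{i\bar j}$ are thus $p=c+m-sF$ in the directions $e_\alpha$, and $q=p-uF$ in the direction $e_1$.

Insert this form of $\sigma$ into (11). The components $(\alpha,\bar\alpha,k)$ give $t_\alpha=0$ and $ds=dt$. The trace and the components $(1,\bar\alpha,\alpha)$ and $(\alpha,\bar1,k)$ then give
$$du=2\,ds=\frac{up}{G}\,dF,\qquad uF_{\alpha k}=0,\qquad dp=-F\,du.\tag{12}$$
So $s,u,p,q,G$ are locally functions of $F$. Write $'=d/dF$. Differentiating $G=|\partial F|^2$ gives $F_{1k}=(G'-q)\delta_{1k}$. The Bochner formula for $G_{\alpha\bar\alpha}$ and $G_{1\bar1}$ becomes
$$pG'=\sum_k|F_{\alpha k}|^2+p^2+2p'G+\tfrac14(2s+u)G,\tag{13}$$
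$$qG'+GG''=(G'-q)^2+q^2+2q'G+(s+u)G.\tag{14}$$
We also have $G=F(p-c+sF)$.

**The function $u$ vanishes.** Suppose first that $up\ne0$ on an open set. Use $u$ as the variable, and put $\Pi=up^2/G$. By (12), $2s=u+k_1$ for a constant $k_1$. By (12) and (13),
$$\frac{d\Pi}{du}=\frac{p^2+2p'G-pG'}{G}=-\frac{2u+k_1}{4}.$$
Hence $\Pi=-\frac14(u^2+k_1u+k_2)$. Since $p=\Pi F_u$ and $G=u\Pi F_u^2$, we get
$$(\Pi F_u)_u=-F,\qquad u\Pi F_u^2-\Pi FF_u-\tfrac12(u+k_1)F^2+cF=0.\tag{15}$$

The first equation is linear. So $F$ continues analytically in the complex $u$-plane, avoiding the zeros of $\Pi$, to all large positive $u$. The second equation persists under this continuation.

Infinity is a regular singular point of the linear equation. Its growth exponents are the roots of $\ell(\ell+1)=4$, which differ by $\sqrt{17}$. Therefore $F\sim Au^\ell$ and $uF_u/F\to\ell$, for one of these real roots and some $A\ne0$. Dividing the second equation of (15) by $uF^2$ gives
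$$\frac{c}{uF}\longrightarrow\frac{\ell^2-\ell+2}{4}>0.$$
This is impossible, because $\ell\ne-1$.

Suppose instead that $u\ne0$ and $p\equiv0$ on an open set. By (12) and (13), $s$ is constant and $u=-2s$. Then $q=2sF$ and $G=sF^2-cF$. Equation (14) becomes $s^2F^2+csF+c^2=0$, which is impossible for real $sF\ne0$.

**Conclusion.** Hence $u\equiv0$. By (12), $s$ and $p=q$ are constant, and $G=sF^2+(p-c)F$. Comparing coefficients of $F^2$ in (14) gives $s=0$. Then (14) reduces to $c(c+p)=0$.

So $h$ is flat. In Euclidean coordinates $F_{i\bar j}=p\delta_{ij}$, and the matrix $(F_{ik})$ is holomorphic. Applying $\partial_i\partial_{\bar j}$ to $G=(p-c)F$ gives
$$\sum_kF_{ik}\overline{F_{jk}}=-cp\,\delta_{ij}=c^2\delta_{ij}.$$
A holomorphic matrix of constant norm is constant. Note also that $p-c=m>0$.

If $c=0$, a translation and the equation $G=pF$ give $F=p|z|^2$.

If $c=-p\ne0$, then $p>0$. Takagi's factorization lets us arrange $F_{ik}=p\delta_{ik}$ by a unitary change of coordinates. After a real translation, $F=2p|\operatorname{Re}z|^2+b\cdot\operatorname{Im}z+b_0$. The equation $G=2pF$ forces $b=0$ and $b_0=0$.

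In both cases $m$ is locally constant on $\{m>0\}$. By connectedness it is a positive constant on $M$, so this description holds everywhere. ∎

## 4. Limits of solutions

On a solution define
$$\varrho=\Big(c^{60}+\sum_{k=0}^4|\nabla^kT|^{120/(k+1)}\Big)^{1/120}.$$
It is smooth where it is positive, and $1/\varrho$ scales like length. Call $x$ *regular* if $\varrho(x)>0$ and $\varrho\le2\varrho(x)$ on the ball $B(x,1/(2\varrho(x)))$.

**Lemma 3.** Let $x_j$ be regular points of complete $n$-dimensional solutions, rescaled so that $\varrho(x_j)=1$. Pull the structures back by $\exp_{x_j}$. On a ball of radius $r(n)>0$, a subsequence converges smoothly, modulo diffeomorphisms, to a solution.

*Proof.* The Riemann tensor is linear in $c$, $\nabla T$ and $T*T$. So it is bounded, with three covariant derivatives, on $B(x_j,1/2)$. The pulled-back metrics have injectivity radius bounded below near the origin. They therefore have harmonic charts of uniform size with $C^{4,\alpha}$ bounds [8].

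In these charts, the coefficients and right side of (7) are bounded in $C^{0,\alpha}$. Schauder estimates bound $T$ in $C^{4,\alpha}$. The Ricci equation in harmonic coordinates then bounds $g$ in $C^{5,\alpha}$. The same holds for $J$, whose Levi-Civita derivative is linear in $T$. Iterate, and apply Arzelà–Ascoli. ∎

We call such a limit a *local limit* of the sequence.

**Lemma 4.** Let $M_j$ be complete non-Kähler solutions such that $\varrho$ is constant on every local limit. Then for large $j$ every point of $M_j$ is regular, and $\sup_{M_j}|d(1/\varrho)|\to0$.

*Proof.* By Lemma 3, the scale-invariant quantity $|d(1/\varrho)|$ tends to zero uniformly over regular points. Take $j$ so large that it is less than $1/2$ at all of them.

Given $x\in M_j$, choose $x'$ minimizing $1/\varrho(x')+d(x,x')$. A finite minimum exists, by completeness and because $\varrho\not\equiv0$. For every $x''$,
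$$1/\varrho(x'')\ge1/\varrho(x')-d(x',x''),$$
so $x'$ is regular. If $x'\ne x$, moving $x'$ towards $x$ along a minimizing geodesic would decrease the minimized function. Hence $x'=x$. ∎

Let $N$ be one of $\mathbb{CP}^n,\mathbb{CH}^n,\mathcal H_n,\mathcal S_n$, scaled so that $\varrho=1$. A sequence of complete non-Kähler solutions is *asymptotic to $N$* if every local limit is locally holomorphically isometric to $N$. Since $N$ is homogeneous, Lemma 4 applies to such a sequence.

**Lemma 5.** Let $M_j$ be asymptotic to $N$. Let $A_j$ denote either $T$ for all $j$, or $T^0$ for all $j$. Suppose that $\delta_j=\sup|A_j|/\varrho>0$. Then, after rescaling the $M_j$, there is a nonzero tensor $S$ on all of $N$ with two properties:

* $S$ and each of its covariant derivatives are bounded;
* near each point, $S$ is a smooth limit of a subsequence of $A_j/\delta_j$.

*Proof.* Choose $x_j$ with $|A_j|/\varrho\ge\delta_j/2$ there, and rescale so that $\varrho(x_j)=1$. By Lemma 4, $\varrho\to1$ uniformly at bounded distance from $x_j$. So $|A_j/\delta_j|\le1+o(1)$ there.

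Regard (7), respectively (8), as a homogeneous real-linear system for $A_j$, by treating all but one torsion factor in each monomial as coefficients. The symbol is injective, and the coefficients converge smoothly by Lemma 3. Interior elliptic estimates give a limit $S\ne0$ on a ball of a fixed radius $r_0$ in $N$, with uniform bounds on each derivative. The limit system has analytic coefficients, so $S$ is real analytic. (Compose the operator with its adjoint and use [9].)

Take any point $w$ of this ball. Repeat the construction at the corresponding points of $M_j$, with the same scaling and a further subsequence. Near $w$, the two limits differ by a local holomorphic isometry of $N$. This extends to a global one, because $N$ is complete, analytic and simply connected. Thus the germ of $S$ at $w$ extends to $B(w,r_0)$, with the same bounds.

Repeating this, we continue $S$ analytically along every path. The monodromy theorem defines it on all of $N$. ∎

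## 5. Rigidity of $\mathcal H_n$ and $\mathcal S_n$

**Proposition 6.** If $M_j$ is asymptotic to $\mathcal H_n$ or $\mathcal S_n$, then $T^0\equiv0$ on $M_j$ for large $j$.

*Proof.* Otherwise, apply Lemma 5 to $T^0$ along a subsequence. This gives a nonzero trace-free tensor $S$ on $N=\{F>0\}\subset\mathbb C^n$. Here $g_{i\bar j}=\delta_{ij}/F$, and $F$ is a multiple of $|z|^2$ or of $|\operatorname{Re}z|^2$.

Divide (8) by $\delta_j$ and pass to the limit. The right side disappears, since $T^0=0$ on $N$. The curvature term also disappears, since $X\perp Y$ and $R_{i\bar jk\bar l}=(\log F)_{i\bar j}\,g_{k\bar l}$ on $N$.

The Christoffel symbols of $N$ are $\Gamma_{ik}^l=-\zeta_i\delta_k^l$. For a constant Euclidean-orthonormal triple $X,W,Y$, the limit equation is therefore
$$\partial_X\partial_{\bar Y}v=0,\qquad v=\sum S_{ik}^lX^iW^k\overline{Y^l},$$
in Euclidean components. The bounds on $S$ and $\nabla S$ give
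$$|v|\le CF^{-1/2},\qquad|\partial_{\bar Y}v|\le CF^{-1}.$$

Assume that each of $X$ and $Y$ has linearly independent real and imaginary parts. This is a dense condition. The real subspace $\mathbb CX+\{F=0\}$ has dimension at most $n+2<2n$. For $z$ outside it, the line $z+\mathbb CX$ lies in $N$, and $F\to\infty$ along this line.

On such a line, $\partial_{\bar Y}v$ is antiholomorphic and tends to zero. By Liouville's theorem and continuity, $\partial_{\bar Y}v\equiv0$. The same argument on lines parallel to $Y$ gives $v\equiv0$. As in Lemma 2, this forces $S=0$, a contradiction. ∎

## 6. Rigidity of $\mathbb{CP}^n$ and $\mathbb{CH}^n$

**Proposition 7.** No sequence of complete non-Kähler solutions is asymptotic to $\mathbb{CP}^n$ or $\mathbb{CH}^n$.

*Proof.* Suppose there is one, and apply Lemma 5 to $T$. Then $\delta_j\to0$. We obtain $S\ne0$ on a space form $N$ with $c=\pm1$, whose curvature is
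$$R(X,\bar Y)V=\tfrac c2\big(y(X)V+y(V)X\big).$$
Write $\Theta(X,W)=S_{XW\bar Y}$ and $b(X,W)=-\frac12\nabla_{\bar Y}S_{XW\bar Y}$. Thus $b$ is the limit of $a/\delta_j$. By (3), $Q=c\,y\otimes y+O(\delta_j^2)$ along the sequence, with all derivatives.

**Step 1: first-order equations.** Divide (4) by $\delta_j$ and pass to the limit:
$$\nabla_Vb(X,W)-\nabla_Xb(V,W)=-c\,\Theta(V,X)y(W).$$
Since $b$ is skew, the three cyclic versions of this equation give
$$2\nabla_Vb(X,W)=c\big[\Theta(X,W)y(V)+\Theta(V,W)y(X)-\Theta(V,X)y(W)\big].\tag{16}$$
In the same way, (6) gives
$$y(\nabla_XS(X,W))\,y(W)=y(\nabla_WS(X,W))\,y(X).$$
Taking $Y\perp X$, we see that $\nabla_XS(X,W)$ is always a multiple of $X$. It is quadratic in $X$ and vanishes for $W=X$. Hence
$$\nabla_XS(X,W)=\beta(X,W)X\tag{17}$$
for a bounded $(2,0)$-form $\beta$. The cyclic sum of $\nabla_VS(X,W)$ vanishes by (1). So (17) polarizes to
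$$3\nabla_VS(X,W)=2\beta(X,W)V-\beta(W,V)X-\beta(V,X)W.$$

Let $X,W,Y$ be orthonormal. The identity $\nabla_Y\nabla_XS_{XW\bar X}=\nabla_X\nabla_YS_{XW\bar X}$ now gives $3\nabla_Y\beta(X,W)=\nabla_X\beta(Y,W)$. Combining this with the same equation for $X,Y$ interchanged, we find
$$\nabla_Y\beta(X,W)=0\qquad(X,W,Y\text{ orthonormal}).\tag{18}$$

For arbitrary $X,W,Y$, the curvature formula gives $(R(X,\bar Y)S)_{XW\bar Y}=-\frac c2y(X)\Theta(X,W)$. Using (16), (17) and the Ricci identity,
$$y(X)\nabla_{\bar Y}\beta(X,W)=-2\nabla_Xb(X,W)+\tfrac c2y(X)\Theta(X,W)=-\tfrac{3c}2y(X)\Theta(X,W).$$
Therefore
$$S_{XW\bar Y}=-\frac2{3c}\nabla_{\bar Y}\beta(X,W).\tag{19}$$
It remains to prove that $\beta=0$.

**Step 2: the second-order obstruction.** Let $X,W,Y$ be orthonormal. The term $c\,y\otimes y$ then contributes nothing to (6), so we may divide (6) by $\delta_j^2$. By (16) and (17), the limit is
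$$K\Big(\sum_r\alpha^r\odot\gamma^r\Big)+\tfrac{3c}{2}\Theta(X,W)^2+2\beta(X,W)b(X,W)=0,\tag{20}$$
where $\alpha^r(V)=S_{Vr\bar Y}$ and $\gamma^r(V)=\overline{S_{Yr\bar V}}$.

We claim that the first term vanishes. Let $i,k,p,q$ range over the basis $X,W$, and let $\epsilon$ be the alternating symbol on this plane. Suppressing the sum over $r$, that term is
$$\sum\epsilon^{pk}\epsilon^{qi}\big[(\nabla_p\nabla_q\alpha_i)\gamma_k+\nabla_q\alpha_i\nabla_p\gamma_k+\nabla_p\alpha_i\nabla_q\gamma_k+\alpha_i\nabla_p\nabla_q\gamma_k\big].$$
By (17), $\nabla_q\alpha_i$ is skew in $q,i$. So $\nabla_p\nabla_q\alpha_i$ is symmetric in $p,q$ and skew in $q,i$, and the first summand vanishes. By (19), $\nabla_p\gamma_k$ is symmetric, so the second and fourth summands contribute zero. In the third, $\nabla_p\alpha_i$ is a multiple of $\epsilon_{pi}$, which leaves a multiple of $\sum\epsilon^{qk}\nabla_q\gamma_k=0$. This proves the claim.

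Substituting (19) into (20) now yields
$$\big(\nabla_{\bar Y}\beta(X,W)\big)^2+\beta(X,W)\,\nabla_{\bar Y}\nabla_{\bar Y}\beta(X,W)=0.\tag{21}$$

**Step 3: restriction to complex geodesics.** Let $C\subset N$ be the complete totally geodesic complex curve tangent to $Y$. It is simply connected, and its normal bundle has curvature $\frac c2\mathrm{Id}$. So $X\wedge W$ generates a parallel line subbundle $L$ of the second exterior power of the normal bundle. The curvature of $L$ is $c$, so $L\cong T^{1,0}C$ as Hermitian holomorphic bundles.

By (18), the conjugate of $\beta|_L$ is a bounded holomorphic section $f$ of $L$.

If $c<0$, then $C$ is the Poincaré disc. Boundedness means $|f(z)|\le \mathrm{const}\cdot(1-|z|^2)$, so $f=0$ by the maximum principle.

If $c>0$, then $L\cong\mathcal O(2)$, and (21) says $\nabla_Y\nabla_Y(f^2)=0$. A nonzero $f$ would have a zero of some order $k\ge1$. There the leading term of $\nabla_Y\nabla_Y(f^2)$ is a nonzero multiple of $2k(2k-1)z^{2k-2}$, a contradiction. So again $f=0$.

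Since $n\ge3$, every orthonormal pair $X,W$ arises in this way. Hence $\beta=0$, and (19) gives $S=0$, a contradiction. ∎

## 7. Proof of Theorem A

We claim that (P) forces $T^0\equiv0$ if $\varepsilon_n$ is small enough. Otherwise there are complete solutions $M_j$ with $T^0\not\equiv0$ that satisfy (P) with constants tending to zero.

Every local limit has $T^0=0$, and $\varrho=1$ at its base point. By Theorem B it is locally one of the four normalized models $\mathbb{CP}^n,\mathbb{CH}^n,\mathcal H_n,\mathcal S_n$. By Lemma 4, all points of $M_j$ are regular for large $j$.

The continuous map $(c/\varrho^2,|T|/\varrho)$ takes four distinct values on these models. Its image on $M_j$ is connected and approaches this four-point set. So a subsequence is asymptotic to a single model. This contradicts Proposition 6 or Proposition 7, and proves the claim.

By Theorem B, $M$ is locally one of the five spaces listed in Theorem A. Since $M$ is complete, the developing map identifies its universal cover with that space.

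Now let $M$ be compact. On $\mathcal S_n$, the vector field dual to $\zeta+\bar\zeta$ is a nonzero constant multiple of $\sum x_i\partial_{x_i}$, where $x=\operatorname{Re}z$. It descends to every quotient. The volume density is proportional to $|x|^{-2n}$, so $\sum x_i\partial_{x_i}$ has divergence $-n$. By the divergence theorem, $\mathcal S_n$ has no compact quotient.

The holomorphic isometries of $\mathcal H_n$ preserve $\zeta$, so they form the group $\mathbb R_+\times U(n)$. A cocompact discrete subgroup has a finite-index cyclic subgroup generated by some $rA$, with $r<1$ and $A\in U(n)$. Diagonalizing $A$ exhibits an isosceles Hopf manifold finitely covering $M$. ∎

## 8. Proof of Theorem C

**Lemma 8.** If $\nabla^bT=0$, $H^b=0$ and $\zeta=0$, then $T=0$.

*Proof.* In this proof $R$ is the Bismut curvature, and repeated indices are summed. Put
$$\Phi_{i\bar jk\bar l}=T_{ir}^j\overline{T_{lr}^k},\quad\Psi_{i\bar jk\bar l}=T_{ik}^r\overline{T_{jl}^r},\quad A_{i\bar j}=T_{ir}^s\overline{T_{jr}^s},\quad B_{i\bar j}=T_{rs}^j\overline{T_{rs}^i}.$$
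Parallel skew torsion implies the pair symmetry $R_{i\bar jk\bar l}=R_{k\bar li\bar j}$. Together with $H^b=0$, this makes $R$ skew in $i,k$ and in $j,l$. The first Bianchi identity (cf. [3, 10]) becomes
$$2R_{i\bar jk\bar l}=-\Psi_{i\bar jk\bar l}-\Phi_{i\bar jk\bar l}-\Phi_{k\bar li\bar j}+\Phi_{k\bar ji\bar l}+\Phi_{i\bar lk\bar j}.\tag{22}$$
As $\zeta=0$, the trace $\rho_{i\bar j}=R_{i\bar jk\bar k}$ equals $B_{i\bar j}/2$.

The curvature annihilates $T$. Expanding the three vanishing contractions
$$(R_{p\bar p}T)_{ik}^l\overline{T_{ik}^l},\qquad (R_{l\bar j}T)_{ik}^l\overline{T_{ik}^j},\qquad (R_{p\bar i}T)_{ik}^l\overline{T_{pk}^l}$$
gives, respectively,
$$\langle\rho,B\rangle=2\langle\rho,A\rangle,\qquad2\langle R,\Phi\rangle=\langle\rho,B\rangle,\qquad\langle R,\Phi+\Psi\rangle=\langle\rho,A\rangle.$$
Thus $\langle R,\Psi\rangle=0$. Pairing (22) with $R$ gives $|R|^2=-\langle\rho,B\rangle=-\frac12|B|^2$. Hence $B=0$, and so $T=0$. ∎

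Suppose Theorem C fails. Then there are complete non-Kähler solutions $M_j$ with $c_j\ne0$ and $|\nabla^bT|\le\epsilon_j|c_j|$, where $\epsilon_j\to0$. We may assume that all $c_j$ have the same sign.

Every local limit has $\nabla^bT=0$. On such a limit each $\nabla^kT$ is a polynomial in $T$ and $\bar T$, so $\varrho\equiv1$.

Suppose some local limit has $c=0$. Then $T\ne0$ on it, so $\zeta\ne0$ by Lemma 8.

Rewrite (7) using $\nabla^b$, differentiate once, and commute derivatives. Every resulting term contains $\nabla^bT$ or one of its derivatives, since every term of $\nabla^bR^b$ does. So $\nabla^bT$ satisfies a homogeneous linear elliptic system of order four. By Lemma 3, its coefficients are uniformly smooth in the rescaled metrics. At the base points, interior estimates give
$$|\nabla^b\nabla^bT|\le C\sup|\nabla^bT|\le C\epsilon_j|c_j|.$$
Let $V$ be the $(1,0)$-vector dual to $\bar\zeta$. The Ricci identity for $V$ gives
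$$|c_j|\,|\zeta|^4=|R^b_{V\bar VV\bar V}|\le C\epsilon_j|c_j|.$$
This contradicts $\zeta\ne0$ in the limit.

Thus every local limit has $c\ne0$, and is Kähler by the parallel torsion theorem of [3]. The sequence is then asymptotic to $\mathbb{CP}^n$ or $\mathbb{CH}^n$, contradicting Proposition 7. ∎
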